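\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz,subfig,booktabs}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\geo}[1]{\mathtt{#1}}
\newcommand{\lb}[1]{\underline{#1}}

\title{The polygons of minimal perimeter with a given\\ self Chebyshev radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self Chebyshev radius of a convex polygon is the radius of the smallest disk that contains the polygon and is centered on its boundary. The minimal perimeter of an $n$-gon of unit self Chebyshev radius has been determined for $n=3$ and $n=4$. This paper solves the problem for every $n\ge5$ that is not a power of two: the minimum is $2n\tan(\pi/2n)$, and the optimal polygons are exactly the Reinhardt polygons. For $n=2^s$ with $s\ge3$, the optimal polygons are shown to be those of minimal perimeter for a given width, and the minimum is located within $400/n^6$.
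\end{abstract}

\section{Introduction}
The {\em self Chebyshev radius} of a convex polygon $\geo{P}$ is
\[
\delta(\geo{P}):=\min_{x\in\partial\geo{P}}\ \max_{y\in\geo{P}}\|x-y\|.
\]
Its perimeter is written $L(\geo{P})$. Its {\em width} $W(\geo{P})$ is the least distance between two parallel lines that enclose it. A convex $n$-gon is a {\em Reinhardt polygon} if its difference body $\geo{P}-\geo{P}$ is a regular $2n$-gon. Figure~\ref{figure:polygons} shows two Reinhardt polygons and an octagon constructed in Section~\ref{sec:Kn}.

For $n\ge3$, let $L_n^*$ be the infimum of $L/\delta$ over the convex polygons with at most $n$ sides. The problem of finding $L_n^*$ and the optimal polygons goes back to Walter~\cite{walter}, and it is stated for general $n$ in~\cite{nn}. It has been solved for triangles~\cite{bmnn} and quadrilaterals~\cite{nn} and, to our knowledge, for no larger $n$. Our main theorem settles every remaining case in which $n$ is not a power of two.

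\begin{theorem}\label{thm:main}
Let $n\ge5$ and $\lb{L}_n:=2n\tan\frac{\pi}{2n}$. Every convex polygon $\geo{P}$ with at most $n$ sides satisfies
\[
L(\geo{P})\ge\lb{L}_n\,\delta(\geo{P}),
\]
with equality if and only if $\geo{P}$ is a Reinhardt $n$-gon. In particular, $L_n^*=\lb{L}_n$ whenever $n$ is not a power of two.
\end{theorem}

For powers of two, we do not obtain the exact value of $L_n^*$. We prove that the problem coincides with the isoperimetric problem for the width, and we enclose $L_n^*$ in a short interval.

\begin{theorem}\label{thm:power}
Let $n=2^s$ with $s\ge3$. On the convex polygons with at most $n$ sides, the ratios $L/\delta$ and $L/W$ have the same minimum and the same minimizers. Moreover,
\[
0<L_n^*-\lb{L}_n<\frac{400}{n^6}.
\]
\end{theorem}

Earlier results on the two ratios are collected in Section~\ref{sec:known}. Section~\ref{sec:main} shows that $\delta=W$ for every nearly optimal polygon and deduces Theorem~\ref{thm:main}. Section~\ref{sec:Kn} contains the proof of Theorem~\ref{thm:power}, and Section~\ref{sec:conclusion} sums up.

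\begin{figure}[h]
\centering
\subfloat[$3.249197$]{
\begin{tikzpicture}[scale=3.5]
\draw (0.3249,0) -- (0.5257,0.6180) -- (0,1) -- (-0.5257,0.6180) -- (-0.3249,0) -- cycle;
\end{tikzpicture}}\qquad
\subfloat[$3.215390$]{
\begin{tikzpicture}[scale=3.5]
\draw (0,0) -- (0.3789,0.3789) -- (0.5176,0.8966) -- (0,1.0353) -- (-0.5176,0.8966) -- (-0.3789,0.3789) -- cycle;
\end{tikzpicture}}\qquad
\subfloat[$3.183988$]{
\begin{tikzpicture}[scale=3.5]
\draw (0,0) -- (0.2998,0.2132) -- (0.5130,0.5130) -- (0.4173,0.9303) -- (0,1.0259) -- (-0.4173,0.9303) -- (-0.5130,0.5130) -- (-0.2998,0.2132) -- cycle;
\end{tikzpicture}}
\caption{Three polygons with $\delta=1$ and their perimeters: (a) Optimal pentagon; (b) Optimal hexagon; (c) Octagon $\geo{K}_8$}
\label{figure:polygons}
\end{figure}

\section{Perimeters, widths and self Chebyshev radii}\label{sec:known}
Falconer~\cite{falconer} proved that $L\ge\pi\delta$ for closed plane curves, a bound attained by the curves of constant width. Balestro, Martini, Nikonorov, and Nikonorova~\cite{bmnn} showed that $L_3^*=2\sqrt3=\lb{L}_3$. Walter~\cite{walter} conjectured that the optimal quadrilateral is a particular kite, and Nikitenko and Nikonorov~\cite{nn} proved it, which gives $L_4^*=\frac43\sqrt{3+2\sqrt3}>\lb{L}_4$. The proofs below do not use these three results.

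Every boundary point of $\geo{P}$ lies on a supporting line, and the parallel supporting line is at distance at least $W(\geo{P})$ from it. Hence
\begin{equation}\label{eq:Wdelta}
W(\geo{P})\le\delta(\geo{P}).
\end{equation}
The inequality can be strict, as it is for every regular polygon with an even number of sides. Theorem~\ref{thm:main} is therefore a strengthening of the next statement.

\begin{theorem}[Reinhardt~\cite{reinhardt}; Audet, Hansen, and Messine~\cite{ahm}]\label{thm:width}
Let $n\ge3$.
\begin{itemize}
\item Every convex polygon $\geo{P}$ with at most $n$ sides satisfies $L(\geo{P})\ge\lb{L}_nW(\geo{P})$, with equality if and only if $\geo{P}$ is a Reinhardt $n$-gon.
\item A Reinhardt $n$-gon exists if and only if $n$ is not a power of two.
\end{itemize}
\end{theorem}

The first item holds because $\geo{P}-\geo{P}$ has at most $2n$ sides, has perimeter $2L(\geo{P})$, and contains a disk of radius $W(\geo{P})$. This argument does not apply to $\delta$, since $W(\geo{P})$ is exactly the inradius of $\geo{P}-\geo{P}$.

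The regular $n$-gon is a Reinhardt polygon exactly when $n$ is odd. Up to similarity, the Reinhardt $n$-gon is unique exactly when $n$ is an odd prime or twice an odd prime. We refer to Mossinghoff~\cite{mossinghoff} for their enumeration.

\section{The polygons of minimal perimeter}\label{sec:main}
For $n\ge5$, set
\[
M_n:=\begin{cases}
\lb{L}_n&\text{if $n\in\{5,6,7\}$,}\\
\lb{L}_n+\frac{3}{4n^3}&\text{if $n\ge8$.}
\end{cases}
\]
Note that $\pi<M_n<13/4$. Both theorems rest on the following proposition.

\begin{proposition}\label{prop:gap}
Let $n\ge5$. If a convex polygon $\geo{P}$ with at most $n$ sides satisfies $L(\geo{P})\le M_n\delta(\geo{P})$, then $W(\geo{P})=\delta(\geo{P})$.
\end{proposition}

The proof compares $\geo{P}$ with the intersection of the disks of radius $\delta(\geo{P})$ that contain it. If $W(\geo{P})<\delta(\geo{P})$, then two opposite arcs of this intersection have parallel tangents along a long interval of directions. An identity for the perimeter shows that this is too costly.

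\subsection{Definitions}
Until the end of the proof, $\geo{P}$ has at most $n$ sides, $\delta(\geo{P})=1$, and $L:=L(\geo{P})\le M_n$. Write $u(\theta):=(\cos\theta,\sin\theta)$. The side $i$ has length $\ell_i$ and outer normal $u(\theta_i)$. Put
\[
a_i:=\arcsin\frac{\ell_i}{2},\qquad \Lambda:=\sum_i2a_i .
\]
Let $\lambda$ be the length of the shortest side if there are exactly $n$ sides, and let $\lambda:=0$ otherwise.

The circumradius of $\geo{P}$ is at most $L/4<1$. The {\em spindle hull} $\geo{S}$ of $\geo{P}$ is the intersection of all closed unit disks containing $\geo{P}$. We use two standard facts, for which see~\cite{blnp}:
\begin{itemize}
\item The boundary of $\geo{S}$ consists of finitely many arcs of unit circles. Each is shorter than a half circle and joins two vertices of $\geo{P}$.
\item If $x$ is the point of $\partial\geo{S}$ with outer normal $u(\theta)$, then $\geo{S}$ lies in the unit disk centered at $x-u(\theta)$.
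\end{itemize}
The arc $j$ has center $c_j$, and the normal angles along its interior form an open interval $I_j$ of length $2\alpha_j<\pi$. The sides with $\theta_i\in I_j$ form a nonempty {\em chain} joining the ends of the arc, and each side belongs to one chain. Put
\[
p:=\sum_j2\alpha_j,\qquad\tau:=\sum_j2(\tan\alpha_j-\alpha_j),
\]
so that $p$ is the perimeter of $\geo{S}$. Let $\chi$ be the indicator function of $\bigcup_jI_j$, and let $\sigma$ be the measure with mass $\ell_i$ at each $\theta_i$.

For a $2\pi$-periodic function $f$, write $f^*(\theta):=f(\theta+\pi)$. Integrals without limits are taken over a period of length $2\pi$. The support functions of $\geo{P}$ and $\geo{S}$ satisfy $h_{\geo{P}}''+h_{\geo{P}}=\sigma$ and $h_{\geo{S}}''+h_{\geo{S}}=\chi$ as distributions~\cite{schneider}. Define
\[
D:=h_{\geo{S}}-h_{\geo{P}},\qquad E:=h_{\geo{S}}+h_{\geo{S}}^*-1 .
\]
Then
\begin{equation}\label{eq:ode}
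D''+D=\chi-\sigma,\qquad E''+E=\chi+\chi^*-1 .
\end{equation}
The function $D$ is nonnegative, vanishes outside the intervals $I_j$, and has integral $p-L$. The function $E$ is $\pi$-periodic with mean value $\beta:=(p-\pi)/\pi$. The width of $\geo{P}$ in the direction $u(\theta)$ is
\begin{equation}\label{eq:w}
w(\theta)=1+E(\theta)-D(\theta)-D^*(\theta).
\end{equation}

\subsection{Bounds on the spindle hull}
The hypothesis $\delta(\geo{P})=1$ enters only through the first lemma.

\begin{lemma}\label{lemma:ED}
We have $E\ge D$. In particular, $\beta\ge0$.
\end{lemma}
\begin{proof}
The function $F(x):=\max_{y\in\geo{P}}\|x-y\|$ is convex, and $F\ge1$ on $\partial\geo{P}$. The center $o$ of the smallest disk containing $\geo{P}$ lies in $\geo{P}$, and $F(o)<1$. Every point $z$ with $F(z)\le1$ thus lies in $\geo{P}$, for otherwise the segment from $o$ to $z$ would meet $\partial\geo{P}$ at a point where $F<1$.

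Take $z=x+u(\theta)$, where $x\in\partial\geo{S}$ has outer normal $-u(\theta)$. Then $F(z)\le1$, so
\[
h_{\geo{P}}(\theta)\ge\langle z,u(\theta)\rangle=1-h_{\geo{S}}^*(\theta),
\]
which is the claim.
\end{proof}

\begin{lemma}\label{lemma:ends}
If $\theta_i\in I_j$, then $\theta_i$ is at distance at least $a_i$ from both ends of $I_j$. Between an end $\omega$ of $I_j$ and the nearest $\theta_i\in I_j$, we have $D(\theta)=1-\cos(\theta-\omega)$. On all of $I_j$, we have $D\le1-\cos\alpha_j$.
\end{lemma}
\begin{proof}
On $I_j$, we have $1-D(\theta)=h_{\geo{P}}(\theta)-\langle c_j,u(\theta)\rangle$. The point $c_j+u(\omega)$ is a vertex of $\geo{P}$, so
\[
1-D(\theta)\ge\cos(\theta-\omega),
\]
with equality as long as this vertex is the support point. This proves the last two statements. The side $i$ lies in the unit disk centered at $c_j$, so $1-D(\theta_i)\le\cos a_i$. Hence $|\theta_i-\omega|\ge a_i$.
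\end{proof}

For $\ell=2\sin a$ with $0\le a<\pi/2$, define $g(\ell):=2\ell-2a-\ell\cos a$.

\begin{lemma}\label{lemma:apriori}
We have $\tau<1.174$ and $\Lambda<3.68$. For every side,
\[
g(\ell_i)\ge\frac{\ell_i^3}{12}\qquad\text{and}\qquad 2a_i-\ell_i\le\frac58\,g(\ell_i).
\]
\end{lemma}
\begin{proof}
Let $d\le L/2$ be the diameter of $\geo{P}$. Since $2\sin\alpha_j\le d$, equation~\eqref{eq:w} and Lemmas~\ref{lemma:ED} and~\ref{lemma:ends} give $w\ge\sqrt{1-d^2/4}$ in every direction. If $\geo{P}$ reaches the heights $h_1$ and $h_2$ on the two sides of a diameter, then
\[
L\ge\sqrt{d^2+4h_1^2}+\sqrt{d^2+4h_2^2}\ge2\sqrt{d^2+(h_1+h_2)^2}\ge\sqrt{4+3d^2}.
\]
As $L<13/4$, we get $d<1.48$. All the angles $a_i$ and $\alpha_j$ are therefore less than $\arcsin0.74\approx0.83307$.

We have $g'(\ell)=2(1-\cos a)\ge\ell^2/4$, whence $g(\ell)\ge\ell^3/12$. Consider the quotients
\[
\frac{\tan a-a}{\sin a},\qquad\frac{a}{\sin a},\qquad\frac{2a-2\sin a}{g(2\sin a)} .
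\]
Their numerators and denominators vanish at $0$, and the quotients of the derivatives are $\tan^2a/\cos a$, $1/\cos a$, and $1/(2\cos a)$. So all three are increasing. At $a=\arcsin0.74$, they are less than $0.3611$, $1.13$, and $0.624$, respectively. The lemma follows, since $\sum_j2\sin\alpha_j\le L<13/4$.
\end{proof}

\subsection{An identity for the perimeter}
For periodic Lipschitz functions, put $B(f_1,f_2):=\int(f_1'f_2'-f_1f_2)$. Up to the factor $-2$, this is the mixed area. Integration by parts gives $B(f_1,f_2)=-\int f_1\,(f_2''+f_2)$ when $f_2''$ is a measure.

\begin{proposition}\label{prop:identity}
We have
\[
L-\pi=\int(E-D)\,d\sigma+B(D,D)+\frac12B(E,E)+\int D\chi^* .
\]
\end{proposition}
\begin{proof}
By~\eqref{eq:ode} and the $\pi$-periodicity of $E$,
\[
B(D,D)=\int D\,d\sigma-(p-L),\qquad\frac12B(E,E)=p-\pi-\int E\chi .
\]
Evaluating $B(E,D)$ in both orders and using $D\chi=D$ gives
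\[
\int D\chi^*=\int E\chi-\int E\,d\sigma .
\]
The sum of these three equations is the identity.
\end{proof}

The first term is nonnegative by Lemma~\ref{lemma:ED}. To bound the second, we use the classical device of attaching circular segments to the sides of a polygon, together with a calibration for Dido's problem.

\begin{lemma}\label{lemma:chain}
For every $\kappa\ge0$,
\[
B(D,D)\ge\sum_ig(\ell_i)+2\kappa(p-\Lambda)-\tau\kappa^2 .
\]
\end{lemma}
\begin{proof}
Let $y_i:=1-D(\theta_i)$, the distance from the line of the side $i$ to the center of the corresponding arc. The previous proof shows that
\begin{equation}\label{eq:BDD}
B(D,D)=2L-p-\sum_i\ell_iy_i .
\end{equation}
Fix an arc $j$, write $\alpha=\alpha_j$, and let $\sum'$ denote a sum over its chain. Choose coordinates $(\xi,\eta)$ in which the ends of the arc are $(\pm\sin\alpha,0)$ and $c_j=(0,-\cos\alpha)$. The area between the chain and the $\xi$-axis chord is $\frac12\sum'\ell_iy_i-\sin\alpha\cos\alpha$.

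Replace each side of the chain by the short arc of unit radius that has the same ends and bulges outward. The resulting curve $\Gamma$, oriented from the left end to the right end, has length $\sum'2a_i$, and
\[
-\int_\Gamma\xi\,d\eta=\int_\Gamma\eta\,d\xi=\frac12\sum\nolimits'\ell_iy_i-\sin\alpha\cos\alpha+\sum\nolimits'(a_i-\sin a_i\cos a_i).
\]
A unit disk contains the short unit arcs joining any two of its points, so $|\xi|\le1$ on $\Gamma$. With $R:=1+\kappa$, the vector $(\sqrt{R^2-\xi^2},-\xi)$ has norm $R$. Hence
\[
R\sum\nolimits'2a_i\ge\int_{-\sin\alpha}^{\sin\alpha}\sqrt{R^2-\xi^2}\,d\xi-\int_\Gamma\xi\,d\eta .
\]
For $|\xi|<1$, Taylor's formula in $R$ gives
\[
\sqrt{R^2-\xi^2}\ge\sqrt{1-\xi^2}+\frac{\kappa}{\sqrt{1-\xi^2}}-\frac{\kappa^2\xi^2}{2(1-\xi^2)^{3/2}} .
\]
The integral of the right-hand side over $[-\sin\alpha,\sin\alpha]$ is $\alpha+\sin\alpha\cos\alpha+2\kappa\alpha-\kappa^2(\tan\alpha-\alpha)$. Altogether,
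\[
\sum\nolimits'\ell_iy_i\le\sum\nolimits'(2a_i+\ell_i\cos a_i)-2\alpha-2\kappa\Bigl(2\alpha-\sum\nolimits'2a_i\Bigr)+2\kappa^2(\tan\alpha-\alpha).
\]
Sum over the arcs and substitute in~\eqref{eq:BDD}.
\end{proof}

The last two terms of the identity measure the cost of a width less than one.

\begin{lemma}\label{lemma:overlap}
If $W(\geo{P})<1$, then
\[
\int D\chi^*\ge\frac{\lambda^3}{24}\qquad\text{and}\qquad\frac12B(E,E)\ge\frac{3\lambda^3}{64}-\frac{9\beta\lambda^3}{64}-\pi\beta^2 .
\]
\end{lemma}
\begin{proof}
By Wirtinger's inequality, $Q(f):=\int_0^\pi(f'^2-f^2)$ is nonnegative on $\pi$-periodic functions of mean zero. Also $\frac12B(E,E)=Q(E-\beta)-\pi\beta^2$. This settles the case $\lambda=0$.

Let $\lambda>0$ and $a:=\arcsin(\lambda/2)\ge\lambda/2$. The width of a polygon is attained in a direction normal to a side, so $w(\theta_i)<1$ for some $i$. By~\eqref{eq:w} and Lemma~\ref{lemma:ED}, $D(\theta_i+\pi)>0$. Thus $\theta_i$ belongs both to an interval $I=I_j$ and to an interval $I'=I_k-\pi$. By Lemma~\ref{lemma:ends}, $I$ contains $(\theta_i-a,\theta_i+a)$, and $I'$ has length at least $2a$.

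The interval $J:=I\cap I'$ therefore has length at least $a$. It is disjoint from $J+\pi$, so
\[
\int D\chi^*\ge\int_J(D+D^*).
\]
Each end of $J$ is an end of $I$ or of $I'$. By Lemma~\ref{lemma:ends}, the corresponding function, $D$ or $D^*$, has integral $a-\sin a$ over the piece of $J$ of length $a$ at that end. If both ends come from the same interval, then $J$ has length at least $2a$ and the two pieces do not overlap. In every case,
\[
\int D\chi^*\ge2(a-\sin a)\ge\frac{\sin^3a}{3}=\frac{\lambda^3}{24}.
\]

For the second inequality, take the subinterval of $I$ of length $\lambda$ centered at $\theta_i$, and a subinterval of $I'$ of length $\lambda$ whose closure contains $\theta_i$. Their union and their intersection have a common midpoint $\theta_*$. The half-lengths are $b\lambda$ and $(1-b)\lambda$, respectively, for some $b\in[\frac12,\frac34]$. By~\eqref{eq:ode}, $E''+E$ is nonnegative on the union and equals $1$ on the intersection. Let
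\[
\psi(\theta):=\frac{\lambda}{8}\max\{0,\ b\lambda-|\theta-\theta_*|\},
\]
extended with period $\pi$. This is possible because $\lambda\le L/n<1$. Then
\[
\int_0^\pi(E''+E)\psi\ge\frac{(1-b)(3b-1)\lambda^3}{8},\qquad\int_0^\pi\psi=\frac{b^2\lambda^3}{8},\qquad\int_0^\pi\psi'^2=\frac{b\lambda^3}{32}.
\]
Let $\bar\psi$ be the mean of $\psi$. Expanding $Q(E-\beta+\psi-\bar\psi)\ge0$ gives
\[
Q(E-\beta)\ge2\int_0^\pi(E''+E-\beta)\psi-\int_0^\pi\psi'^2\ge\left(\frac{(1-b)(3b-1)}{4}-\frac{b}{32}\right)\lambda^3-\frac{9\beta\lambda^3}{64}.
\]
The factor in parentheses is concave in $b$. It equals $3/64$ at $b=1/2$ and $7/128$ at $b=3/4$, so it is at least $3/64$.
\end{proof}

\subsection{Numerical bounds}
With $c:=M_n/n$, define
\[
Y_n:=\left(\frac{n}{12}+\frac1{20}\right)c^3,\qquad U_n:=M_n-\pi+\frac58Y_n+\frac{c^3}{64}.
\]

\begin{lemma}\label{lemma:numbers}
For all $n\ge5$, we have $M_n-\pi+0.51\,U_n^2<Y_n$.
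\end{lemma}
\begin{proof}
Table~\ref{table:check} evaluates both sides for $n\le12$. Let $n\ge13$. Then $M_n^3<31.6$ and $\frac{3}{4n^3}<\frac{3c^3}{4\pi^3}<0.0242\,c^3$. Since $\tan x-x\le\frac13\tan^3x$, we also have $\lb{L}_n-\pi\le nc^3/12$. It follows that
\[
Y_n-(M_n-\pi)>0.0258\,c^3,\qquad U_n<\left(\frac{13n}{96}+0.0711\right)c^3<0.141\,nc^3 .
\]
Finally, $0.51\,U_n^2<0.51\cdot0.141^2\,M_n^3c^3/n<0.025\,c^3$.
\end{proof}

\begin{table}[h]
\footnotesize\centering
\caption{The two sides of the inequality of Lemma~\ref{lemma:numbers}, rounded to five decimals}
\label{table:check}
\begin{tabular}{@{}rccc@{}}
\toprule
$n$&$M_n$&$M_n-\pi+0.51\,U_n^2$&$Y_n$\\
\midrule
5&3.24920&0.12639&0.12806\\
6&3.21539&0.08230&0.08465\\
7&3.19541&0.05822&0.06024\\
8&3.18406&0.04509&0.04518\\
9&3.17491&0.03492&0.03512\\
10&3.16844&0.02787&0.02810\\
11&3.16369&0.02279&0.02300\\
12&3.16009&0.01898&0.01918\\
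\bottomrule
\end{tabular}
\end{table}

\subsection{Optimal polygons}
\begin{proof}[Proof of Proposition~\ref{prop:gap}]
By~\eqref{eq:Wdelta}, it suffices to rule out $W(\geo{P})<1$. Assume this inequality, and put
\[
Y:=\sum_ig(\ell_i)+\frac{17\lambda^3}{192},\qquad\nu:=\frac{9\lambda^3}{128},\qquad U:=\Lambda-\pi+\nu .
\]
Proposition~\ref{prop:identity} and Lemmas~\ref{lemma:ED}, \ref{lemma:chain}, and~\ref{lemma:overlap} give, for every $\kappa\ge0$,
\[
L-\pi\ge Y+2\kappa(p-\Lambda)-\tau\kappa^2-\pi\beta^2-2\nu\beta .
\]
Choose $\kappa=\beta+\nu/\pi$. Then $p-\Lambda=\pi\kappa-U$ and $\pi\beta^2+2\nu\beta\le\pi\kappa^2$. By Lemma~\ref{lemma:apriori}, $0<1/(\pi-\tau)<0.51$. With $U_+:=\max\{U,0\}$, we obtain
\begin{equation}\label{eq:master}
L-\pi\ge Y+(\pi-\tau)\kappa^2-2\kappa U\ge Y-0.51\,U_+^2 .
\end{equation}

Next, we compare $Y$ with $Y_n$. Append zeros to the list of side lengths until it has $n$ terms, so that its least term is $\lambda\le c$. The identity $\ell^3=(\ell-c)^2(\ell+2c)+3c^2\ell-2c^3$ and Lemma~\ref{lemma:apriori} yield
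\[
Y\ge\frac{nc^3}{12}-\frac{c^2}{4}(M_n-L)+\left(\frac{(\lambda-c)^2(\lambda+2c)}{12}+\frac{17\lambda^3}{192}\right).
\]
The term in large parentheses equals $\frac{11}{64}\lambda^3-\frac14c^2\lambda+\frac16c^3$. Its minimum over $\lambda\ge0$ is $\frac16(1-4/\sqrt{33})c^3>c^3/20$. Since $c<1$, it follows that
\[
e:=Y-Y_n+M_n-L\ge0 .
\]

Lemma~\ref{lemma:apriori} also shows that $U<1$ and that
\[
U=L-\pi+\sum_i(2a_i-\ell_i)+\nu\le L-\pi+\frac58Y+\frac{23\lambda^3}{1536}\le U_n+\frac58e .
\]
Hence $U_+^2\le U_n^2+\frac54e$. Adding $M_n-L$ to both sides of~\eqref{eq:master} now gives
\[
M_n-\pi\ge Y_n+e-0.51\left(U_n^2+\frac54e\right)\ge Y_n-0.51\,U_n^2,
\]
which contradicts Lemma~\ref{lemma:numbers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $L(\geo{P})\le\lb{L}_n\delta(\geo{P})$. By Proposition~\ref{prop:gap}, $\delta(\geo{P})=W(\geo{P})$. Theorem~\ref{thm:width} then shows that $L(\geo{P})=\lb{L}_n\delta(\geo{P})$ and that $\geo{P}$ is a Reinhardt $n$-gon. Conversely, a Reinhardt $n$-gon satisfies $L=\lb{L}_nW\le\lb{L}_n\delta$ by~\eqref{eq:Wdelta}, so it attains equality.
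\end{proof}

Two consequences follow. The first strengthens the bound $W\le\cos\frac{\pi}{2n}$ of Bezdek and Fodor~\cite{bf}.

\begin{corollary}
Let $n\ge5$. A convex $n$-gon $\geo{P}$ of unit diameter satisfies $\delta(\geo{P})\le\cos\frac{\pi}{2n}$, with equality if and only if it is a Reinhardt polygon.
\end{corollary}
\begin{proof}
Reinhardt~\cite{reinhardt} proved that $L(\geo{P})\le2n\sin\frac{\pi}{2n}$, with equality exactly for the Reinhardt polygons. Combine this with Theorem~\ref{thm:main}.
\end{proof}

The second removes the assumptions of convexity and planarity.

\begin{corollary}
Let $n\ge5$, and let $\Gamma$ be a closed polygonal line with $n$ sides in a Euclidean space of any dimension. If every point of $\Gamma$ is at distance at least one from some point of $\Gamma$, then $\Gamma$ has length at least $\lb{L}_n$.
\end{corollary}
\begin{proof}
By Reshetnyak's majorization theorem~\cite{reshetnyak}, there is a $1$-Lipschitz map from a plane convex set $\geo{P}$ that carries $\partial\geo{P}$ onto $\Gamma$ and preserves arc length. The arc of $\partial\geo{P}$ corresponding to a side of $\Gamma$ is no longer than its chord, so it is a segment. Thus $\geo{P}$ has at most $n$ sides and $\delta(\geo{P})\ge1$. If $\geo{P}$ degenerates to a segment, the length is $4\delta(\geo{P})\ge4$. Otherwise Theorem~\ref{thm:main} applies.
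\end{proof}

\section{Bounds on the minimal perimeter of $2^s$-gons with $s\ge3$}\label{sec:Kn}
To apply Proposition~\ref{prop:gap} when there is no Reinhardt polygon, we need an $n$-gon of unit width and perimeter less than $M_n$. It is obtained by perturbing the angles of a regular difference body in a periodic pattern. Bingane~\cite{bingane} used a perturbation of this kind for polygons of unit diameter.

Let $n=2^s$ with $s\ge3$, and put
\[
x:=\frac{\pi}{2n},\qquad t:=\frac{x-\arcsin(\sin x\cos4x)}{2}\in\left(0,\frac x2\right).
\]
Let $\geo{Z}$ be the centrally symmetric $2n$-gon circumscribed about the unit circle with normal angles
\[
\pm(x-t)+8kx\quad\text{and}\quad\pm(3x-t)+8kx,\qquad k=0,1,\ldots,n/2-1 .
\]
The sides in these two families have the respective lengths
\[
m_1=\tan(x-t)+\tan x,\qquad m_2=\tan x+\tan(x+t).
\]
The equation $m_1\cos(x-t)=m_2\cos(3x-t)$ is equivalent to
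\[
\sin(2x-t)\cos(x+t)=\sin(2x+t)\cos(3x-t).
\]
This reduces to $\sin(x-2t)=\sin x\cos4x$, which holds by the choice of $t$. Consequently, there is a convex kite having two sides of length $m_1$ with normal angles $\pi\pm(x-t)$, and two sides of length $m_2$ with normal angles $\pm(3x-t)$.

Define $\geo{K}_n$ as the Minkowski sum of the rotations of this kite through the angles $8kx$, $k=0,1,\ldots,n/4-1$. It is a convex $n$-gon. The polygons $\geo{K}_n-\geo{K}_n$ and $\geo{Z}$ have the same normals, side lengths, and center, so they coincide. Therefore $W(\geo{K}_n)=1$ and
\[
L(\geo{K}_n)=\frac n2(m_1+m_2)=\lb{L}_n+\frac{n\tan x\,\sin^2t}{\cos^2x-\sin^2t}.
\]

For $n=8$, we have $t=0.028979\ldots$, and the last fraction is less than $0.0014$. For $n\ge16$, the mean value theorem gives $2t\le(1-\cos4x)\tan x\le8x^2\tan x$. Moreover, $\tan x<1.01x$ and $\cos^2x-\sin^2t>0.99$, so the fraction is less than $16.7\,nx^7$. In both cases,
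\begin{equation}\label{eq:Kn}
L(\geo{K}_n)-\lb{L}_n<\min\left\{\frac{400}{n^6},\frac{3}{4n^3}\right\}.
\end{equation}

By~\eqref{eq:Wdelta} and Proposition~\ref{prop:gap}, if one of the ratios $L/\delta$ and $L/W$ is at most $M_n$ for a polygon with at most $n$ sides, then the two ratios are equal. By~\eqref{eq:Kn}, $\geo{K}_n$ is such a polygon. Hence the ratios have the same infimum and the same minimizers. The infimum of $L/W$ is attained, because the convex polygons with at most $n$ sides, unit width, and perimeter at most $M_n$ form a compact family up to translation. Theorem~\ref{thm:width} now gives $L_n^*>\lb{L}_n$, and~\eqref{eq:Kn} gives $L_n^*<\lb{L}_n+400/n^6$. Theorem~\ref{thm:power} is proved.\qed

\medskip
The resulting intervals for the first three powers of two are listed in Table~\ref{table:Kn}.

\begin{table}[h]
\footnotesize\centering
\caption{Lower and upper bounds on $L_n^*$, rounded to six decimals}
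\label{table:Kn}
\begin{tabular}{@{}rccc@{}}
\toprule
$n$&$\lb{L}_n$&$L(\geo{K}_n)$&$L(\geo{K}_n)-\lb{L}_n$\\
\midrule
8&3.182598&3.183988&$1.4\times10^{-3}$\\
16&3.151725&3.151747&$2.2\times10^{-5}$\\
32&3.144118&3.144119&$3.5\times10^{-7}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conclusion}
For every $n\ge5$, the convex $n$-gons of minimal perimeter with a given self Chebyshev radius are those of minimal perimeter with a given width. When $n$ is not a power of two, they are the Reinhardt polygons, and the minimal ratio is $2n\tan(\pi/2n)$. When $n$ is a power of two, the minimal ratio exceeds this value by less than $400/n^6$, and finding it exactly is equivalent to the width problem of Audet, Hansen, and Messine.

\end{document}
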